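\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Supersonic pulses of the `abc' system]{Stability and instability of supersonic traveling pulses of the Boussinesq `abc' system}
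\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study M. Chen's explicit $\sech^2$ waves of the Boussinesq `abc' system with $a=c<0<b$. For $a=c=-b$, Hakkaev, Stanislavova and Stefanov proved spectral stability at subsonic speeds. We show that the waves of elevation, which are all supersonic, are spectrally stable and asymptotically stable in the energy space, whatever their amplitude. Among the supersonic waves of depression, spectral stability and instability alternate infinitely often. For the standing waves we find the exact stability threshold $b/|a|\approx 9.985$, which corrects the earlier bounds.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boussinesq `abc' model}
The subject of this paper is the system
\begin{equation}\label{abc}
\left|\begin{array}{l}
\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=0\\
u_t+\eta_x+uu_x+c\eta_{xxx}-bu_{xxt}=0
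\end{array}\right.
\end{equation}
with $a,c<0<b$. It belongs to the family of long wave models derived by Bona, Chen and Saut \cite{BCS}, in which $\eta$ is the surface elevation and $u$ is a horizontal velocity. The Cauchy problem for $U=(\eta,u)$ is locally well posed in $X=H^1(\mathbf R)\times H^1(\mathbf R)$, and it conserves
$$
H(U)=\frac12\int -c\eta_x^2-au_x^2+\eta^2+(1+\eta)u^2\,dx,\qquad
\cP(U)=\int \eta u+b\eta_xu_x\,dx .
$$
A solitary wave of speed $w$ is a critical point of $H-w\cP$.

Rigorous work on the stability of such waves has concentrated on the subsonic regime $|w|<\min(1,\sqrt{ac}/b)$, where the critical point has finite Morse index. Variational stability results are due to Chen, Nguyen and Sun \cite{CNS} and to Capistrano-Filho, Quintero and Sun \cite{CQS}. The work closest to ours is that of Hakkaev, Stanislavova and Stefanov \cite{HSS}, who treated explicit subsonic waves by the index theory of \cite{KS}. Recently, Maul\'en and Mu\~noz \cite{MM} obtained asymptotic stability in the integrable case $a=-1$, $b=c=0$, for a range of speeds inside $(-1,1)$. Asymptotic stability is also now known for the orbitally stable solitons of the generalized good Boussinesq and BBM equations \cite{BCDM}, \cite{CDM}.

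For supersonic speeds $|w|>1$, the Hessian of $H-w\cP$ has infinitely many negative directions, so neither minimization nor index counting applies. For other Boussinesq equations with this feature, Pego and Weinstein \cite{PW2} proved linear stability of small waves. Mizumachi, Pego and Quintero \cite{MPQ} proved nonlinear stability in the Benney--Luke model under a spectral hypothesis, which they verified for small waves. Numerical spectra for Boussinesq systems can be found in \cite{CCDLN}. We know of no earlier stability theorem for large supersonic waves of \eqref{abc}, and our main purpose is to prove one.

\subsection{The explicit waves}
The following solutions $U=\Phi(x-wt)$, $\Phi=(\vp,\psi)$, were found by M. Chen \cite{Ch}. If $a=c=-b$, then for each real $B\neq0,\pm1$ one has the wave
\begin{equation}\label{waves}
\vp=\eta_0\sech^2\Big(\frac{x}{2\sqrt b}\Big),\qquad \psi=B\vp,\qquad
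\eta_0=\frac{3(1-B^2)}{B^2},\qquad w=\frac2B-B .
\end{equation}
The amplitude $\eta_0$ takes all nonzero values in $(-3,\infty)$. The wave is subsonic for $-\frac94<\eta_0<0$. It is supersonic for $\eta_0>0$ and for $-3<\eta_0<-\frac94$. For a fixed sign of $B$, the speed is a smooth parameter, and we write $\Phi=\Phi_w$. The symmetry $(\eta,u)(t,x)\mapsto(\eta,-u)(t,-x)$ reverses the signs of $B$ and $w$. Hence stability depends only on $\eta_0$, and \emph{we always take $w>1$ for supersonic waves}.

If $a=c<0$ and $b>0$ is arbitrary, one has the standing waves
\begin{equation}\label{standing}
\vp=-\frac32\sech^2\Big(\frac{x}{2\sqrt{-a}}\Big),\qquad \psi=\pm\sqrt2\,\vp,\qquad w=0 .
\end{equation}

\subsection{Notions of stability}
In the frame of the wave, the linearization of \eqref{abc} is $f_t=JLf$, where
$$
L=\begin{pmatrix}1+c\p_x^2& bw\p_x^2+\psi-w\\ bw\p_x^2+\psi-w&1+a\p_x^2+\vp\end{pmatrix},\qquad
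J=-\p_x(1-b\p_x^2)^{-1}\si,\qquad \si=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
As in \cite{HSS}, the wave is called \emph{spectrally unstable} if $JLf=\la f$ for some $\Re\la>0$ and some nonzero $f\in H^2\times H^2$, and \emph{spectrally stable} otherwise. It is \emph{orbitally stable} if solutions that start close enough to $\Phi$ in $X$ stay, for all $t\ge0$, within any prescribed distance of the translates of $\Phi$. The next notion is stronger.

\begin{definition}\label{def}
A supersonic wave $\Phi_{w_0}$ is asymptotically stable if there are $C_0,\delta_0>0$ with the following property. If $\delta=\|U(0)-\Phi_{w_0}\|_X\le\delta_0$, then the solution exists for all $t\geq0$, and there are $w_+>1$ and $\xi\in C^1[0,\infty)$ such that
\begin{gather*}
|w_+-w_0|+\sup_{t\ge0}\|U(t,\cdot+\xi(t))-\Phi_{w_0}\|_X\le C_0\delta,\\
\lim_{t\to\infty}\dot\xi(t)=w_+,\qquad
\lim_{t\to\infty}\|U(t,\cdot+\xi(t))-\Phi_{w_+}\|_{H^1(-R,\infty)}=0\quad\text{for every }R>0 .
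\end{gather*}
\end{definition}

\subsection{Main results}
Theorem 2 of \cite{HSS} states that the waves \eqref{waves} are spectrally stable for $-\frac94<\eta_0<0$. Our first result covers all waves of elevation.

\begin{theorem}\label{t1}
Let $a=c=-b$, $b>0$. For every $\eta_0>0$, the wave \eqref{waves} is spectrally stable and asymptotically stable. Altogether, the waves \eqref{waves} are spectrally stable for all $\eta_0\ge-\frac94$ and orbitally stable for all $\eta_0>-\frac94$.
\end{theorem}

The bound $-\frac94$ cannot be lowered. One might expect all the remaining waves to be unstable, but this is false. Put
$$
\theta_k=-\frac{9k(k+1)}{4(k^2+k-3)},\qquad\text{so that}\qquad
\theta_3=-3,\quad\theta_4=-\frac{45}{17},\quad\theta_5=-\frac52,\quad\theta_k\nearrow-\frac94 .
$$

\begin{theorem}\label{t2}
Let $a=c=-b$, $b>0$. The wave \eqref{waves} is
\begin{enumerate}
\item spectrally stable, if $\eta_0=\theta_k$ for some integer $k\ge4$;
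\item spectrally unstable, with a positive eigenvalue, if $\theta_k<\eta_0<\theta_{k+1}$ for some even $k\ge4$;
\item spectrally and asymptotically stable, if $\eta_0<\theta_4$ is sufficiently close to $\theta_4$.
\end{enumerate}
\end{theorem}

For the standing waves we obtain a complete answer to the spectral problem. Let
\begin{equation}\label{m}
m=144\sum_{n=2,4,6,\dots}\frac{2n+1}{(n-1)n(n+1)(n+2)(n^2+n+6)}\approx2.6721 .
\end{equation}

\begin{theorem}\label{t3}
Let $a=c<0$, $b>0$. The waves \eqref{standing} are spectrally stable if and only if
$$
\frac b{|a|}\le 1+\frac{9+\sqrt{81+54m}}{m}\approx 9.985 .
$$
They are orbitally stable when the inequality is strict.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Theorem 3 in the 2012 arXiv version of \cite{HSS}, to which our references are made, places the threshold between $8.00163$ and $8.82864$. The discrepancy comes from an arithmetic slip, which we identify in Section \ref{s6}.
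\item The orbital stability of the subsonic and standing waves follows from the sign of an index by a standard argument. It is included for completeness.
\item Except for part (3), Theorem \ref{t2} does not decide the intervals $(\theta_k,\theta_{k+1})$ with $k$ odd. These are the only waves \eqref{waves} whose spectral stability we leave open.
\end{itemize}

The proofs rest on an expansion in associated Legendre functions, which turns the eigenvalue problem into a three-term recurrence in $\mathbf C^2$. This is an instance of the $J$-matrix method \cite{IK}, and Albert \cite{Al} used related expansions to compute stability indices. The main new ingredient is a discrete virial identity for the recurrence, Lemma \ref{l:vir}, which has the right sign at every positive amplitude. As in Martel's work on KdV \cite{Ma}, it is written for a dual variable, essentially $Lf$. The passage to nonlinear stability follows the scheme of \cite{PW1}, \cite{FP}, \cite{Mi} and \cite{MPQ}.

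\section{Preliminaries}

For a real symmetric matrix $S$ and $Y\in\mathbf C^2$, we write $S[Y]=\dpr{SY}{Y}$.

\subsection{The index criterion}\label{s:index}
Consider a subsonic wave \eqref{waves} or a standing wave \eqref{standing}. By \cite[Proposition 1 and Section 3]{HSS}, the operator $L$ has exactly one negative eigenvalue, its kernel is spanned by $\Phi'$, and its essential spectrum is positive and bounded away from zero. Set
$$
g=(1-b\p_x^2)\si\Phi,\qquad I=\dpr{L^{-1}g}{g}.
$$
The wave is spectrally stable if $I<0$ and spectrally unstable if $I>0$; see \cite[Section 2.2]{HSS} and \cite{KS}. If $I<0$, then $L$ is nonnegative on $\{g\}^\perp$ and coercive on $\{g,\Phi'\}^\perp$, and orbital stability follows by the Lyapunov argument of \cite[Section 3]{GSS}. For the subsonic waves \eqref{waves}, $I<0$ by \cite[Proposition 3]{HSS}; see also \eqref{dP} below.

We also need the fact that \emph{a limit of waves with $I<0$ is spectrally stable}. For such a wave, $L\ge0$ on $\{g\}^\perp$ by continuity. Suppose $JLf=\la f$ with $\Re\la>0$. Since $J$ is skew-symmetric and $Jg=-\Phi'$, we have $\dpr{Lf}{f}=0$ and $f\perp g$. The Cauchy--Schwarz inequality for $L$ on $\{g\}^\perp$ gives $Lf\in\spn\{g\}$. Thus $\la f\in\spn\{\Phi'\}$, so $Lf=0$ and $f=0$.

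\subsection{The supersonic linearization in a weighted space}
From here to the end of Section \ref{s5}, we consider the waves \eqref{waves} with $w>1$. Thus $0<B<1$ (elevation) or $B<-2$ (depression). After rescaling $x$ and $t$, we have $b=1$. Put
$$
\beta=B^2,\qquad \eps=1-\beta,\qquad y=\frac x2,\qquad s=\sech^2y,\qquad \cT f=12(4-\p_y^2)^{-1}(sf),
$$
$$
C(h)=\sgn(B)\begin{pmatrix}2-h&-h\\-1&2-h\end{pmatrix},\qquad C_\infty=C(\beta),\qquad N=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
Note that $\det C(h)=(1-h)(4-h)$. Since
$$
JL=\p_x\left[w-\si-\frac{\eps}{\beta}\begin{pmatrix}B&1\\0&B\end{pmatrix}\cT\right],
$$
conjugation by $\diag(1,B)$ transforms $2|B|JL$ into
$$
\cA=\p_y\,\cC,\qquad \cC=C(\beta+\eps\cT)=C_\infty-|\eps|N\cT .
$$
We split $\cA=\cA_0+\cK$, where $\cA_0=C_\infty\p_y$ and $\cK=-|\eps|N\p_y\cT$.

Let $L^2_+$ and $H^1_+$ be the spaces with norms $\|f\|_{0,+}=\|e^{y}f\|_{L^2}$ and $\|f\|_{1,+}=\|e^yf\|_{H^1}$. We regard $\cA$ as an operator on $L^2_+$ with domain $H^1_+$. The eigenvalues of $C_\infty$ are $c_\pm=|2-\beta|\pm\sqrt\beta>0$. In an eigenbasis, $e^{t\cA_0}$ acts by $f_\pm(y)\mapsto f_\pm(y+c_\pm t)$, so its norm on $L^2_+$ is $O(e^{-c_-t})$ for $t\ge0$. After conjugation by $e^y$, the operator $\cK$ is the product of a Fourier multiplier with an $L^2$ symbol and of multiplication by $s$. Hence it is Hilbert--Schmidt on $L^2_+$.

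\begin{lemma}\label{l:weight}
If $f\in H^1_+$, $\cA f=\la f$ and $\Re\la\ge0$, then $f,f',f''$ are bounded and tend to zero as $y\to+\infty$. Moreover, the wave is spectrally unstable if and only if $\cA$ has an eigenvalue with $\Re\la>0$ in $L^2_+$.
\end{lemma}

\begin{proof}
We have $f=O(e^{-y})$, and the kernel of $(4-\p_y^2)^{-1}$ is $\frac14e^{-2|y|}$. Therefore $\cK f$ and $(\cK f)'$ are $O(e^{-|y|})$. The equation gives $f'=O(e^{-y})$, so $(\cK f)''=O(e^{-|y|})$ as well. The first claim now follows from
\begin{equation}\label{res}
f=\int_0^\infty e^{-\la t}e^{t\cA_0}\cK f\,dt .
\end{equation}
If $\Re\la>0$, this formula also gives $f\in H^2$. Conversely, an $H^2$ eigenfunction with $\Re\la>0$ satisfies \eqref{res} with $\cK f\in L^2_+$, so it belongs to $H^1_+$.
\end{proof}

\subsection{Legendre expansions}
Let $P_n$ be the Legendre polynomials, $z=\tanh y$, and $e_n=(1-z^2)P_n''(z)$. Thus $e_1=0$, and the associated Legendre functions $e_n$, $n\ge2$, form an orthogonal basis of $L^2((-1,1),dz)$. They satisfy the classical relations
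\begin{equation}\label{leg}
(4-\p_y^2)e_n=n(n+1)se_n,\qquad \p_ye_n=\frac{(n+1)(n+2)e_{n-1}-n(n-1)e_{n+1}}{2n+1}.
\end{equation}
For $f\in L^2_+$, set $f_n=\int fse_n\,dy=\int_{-1}^1 fe_n\,dz$. These coefficients determine $f$, because $(1-z^2)f\in L^1(dz)$ and the $P_n''$ span all polynomials. Define
$$
\tau_n=\frac{12}{n(n+1)},\quad \rho_n=\frac{(n-1)(n+2)}{2n+1},\quad h_n=\beta+\eps\tau_n,\quad C_n=C(h_n),\quad\Gamma_n=\rho_nC_n .
$$
By \eqref{leg}, $\cT e_n=\tau_ne_n$ and $\p_y(se_n)=\rho_n(se_{n-1}-se_{n+1})$. Consequently, for $f\in H^1_+$ and $n\ge2$,
\begin{equation}\label{coef}
(\cT f)_n=\tau_nf_n,\qquad (\cC f)_n=C_nf_n,\qquad (f')_n=\rho_n(f_{n+1}-f_{n-1}).
\end{equation}
We have $h_2=2-\beta$ and $h_3=1$. For waves of elevation, $h_n$ decreases to $\beta$. For waves of depression it increases to $\beta$, and for $k\geq4$ the sign of $h_k-4$ is that of $\theta_k-\eta_0$.

\begin{lemma}\label{l:rec}
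Let $f\in H^1_+$ and $\cA f=\la f$, where $\Re\la\geq0$ and $\la\ne0$. Set $V_1=0$, and for $n\ge2$ set $V_n=C_nf_n$ and $Y_n=V_n+V_{n-1}$. Then
\begin{equation}\label{rec}
\la f_n=\rho_n(V_{n+1}-V_{n-1}),\qquad \la V_n=\Gamma_n(V_{n+1}-V_{n-1})=\Gamma_n(Y_{n+1}-Y_n).
\end{equation}
In addition, $V_3$ is a multiple of $(1,-1)$, and $Y_n=O(1/n)$.
\end{lemma}

\begin{proof}
The recurrence follows from \eqref{coef}, and $(1,-1)$ spans the range of $C_3$. By Lemma \ref{l:weight}, the function $F=(4-\p_y^2)\cC f$ is bounded and tends to zero as $z\to1$. By \eqref{leg},
$$
V_n=\frac1{n(n+1)}\int_{-1}^1FP_n''\,dz .
$$
In terms of Jacobi polynomials,
$$
P_n''=\tfrac{(n+1)(n+2)}4P^{(2,2)}_{n-2},\qquad (P_n+P_{n-1})''=\tfrac{n(n+1)}2P^{(2,1)}_{n-2}.
$$
By \cite[(7.34.1)]{Sz}, the polynomials $P_n^{(2,2)}$ and $P_n^{(2,1)}$ are bounded in $L^1(-1,1)$, while $\|(1-z)P_n^{(2,1)}\|_{L^1}=O(n^{-1/2})$. Hence $V_n=O(1)$ and $Y_n\to0$.

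To obtain the rate, put $R=\la C_\infty^{-1}$. By \eqref{rec}, $Y_{n+1}-Y_n=\frac2nRV_n+O(n^{-2})$. Therefore $\tilde Y_n=Y_n+\frac1{2n}R(V_n-V_{n-1})$ satisfies
$$
\tilde Y_{n+1}-\tilde Y_n=\frac1{2n}R(Y_{n+1}+Y_n)+O(n^{-2})=\frac1nR\tilde Y_n+O(n^{-2}).
$$
The matrix $R$ is diagonalizable, with eigenvalues of nonnegative real part. So in an eigenbasis, $|\tilde Y_n|\le|\tilde Y_{n+1}|+O(n^{-2})$. Since $\tilde Y_n\to0$, summation gives $\tilde Y_n=O(1/n)$, and thus $Y_n=O(1/n)$.
\end{proof}

To describe the eigenvalue zero, let $\mathbf 1=(1,1)$ and
$$
\phi_0=e_2'\,\mathbf 1=-\tfrac25e_3\mathbf 1,\qquad \phi_1=e_2\,C_2^{-1}\mathbf 1,\qquad \zeta(f)=\mathbf 1\cdot f_2 .
$$
The matrix $C_3$ is symmetric with kernel spanned by $\mathbf 1$, and $\mathbf 1\cdot C_2^{-1}\mathbf 1=-\frac{3+\beta}{|\eps|(2+\beta)}$. Thus \eqref{coef} yields
\begin{equation}\label{zeta}
\cA\phi_0=0,\quad \cA\phi_1=\phi_0,\quad \zeta\circ\cA=0,\quad\zeta(\phi_0)=0,\quad\zeta(\phi_1)<0,\quad\zeta(\cK\phi_0)>0 .
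\end{equation}

\begin{lemma}\label{l:zero}
If $\eta_0$ is none of the $\theta_k$, the eigenvalue $0$ of $\cA$ has algebraic multiplicity two. If $\eta_0=\theta_4$, it has algebraic multiplicity three.
\end{lemma}

\begin{proof}
The operator $\p_y$ is invertible on $L^2_+$, with $\p_y^{-1}f=-\int_y^\infty f$. So $\cA f=0$ exactly when $C_nf_n=0$ for all $n$. In the first case only $C_3$ is singular, and $\ker\cA=\spn\{\phi_0\}$. By \eqref{zeta}, no element of $\phi_1+\ker\cA$ lies in the range of $\cA$, which proves the claim.

If $\eta_0=\theta_4$, then $\ker\cA$ is spanned by $\phi_0$ and $\phi_2=e_4(2,-1)$. The functional $\tilde\zeta(f)=(1,-2)\cdot(\p_y^{-1}f)_4$ vanishes on the range of $\cA$, because $(1,-2)C_4=0$. On the other hand, \eqref{leg} gives $\tilde\zeta(\phi_2)=-\frac25(\int e_4\,dy)^2$, and $\int e_4\,dy=20$. Hence $\ker\cA^2=\spn\{\phi_0,\phi_1,\phi_2\}$. Since $\zeta(\phi_2)=0$, it is again true that no element of $\phi_1+\ker\cA$ lies in the range. Thus $\ker\cA^3=\ker\cA^2$.
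\end{proof}

\subsection{Reduction of the theorems}
We say that a supersonic wave satisfies \emph{condition} (S) if $0$ is the only eigenvalue of $\cA$ in $L^2_+$ with $\Re\la\ge0$, and its algebraic multiplicity is two.

\begin{proposition}\label{p1}
Condition {\rm(S)} holds for every $\eta_0>0$.
\end{proposition}

\begin{proposition}\label{p2}
If $\eta_0=\theta_k$ with $k\ge4$, then $\cA$ has no eigenvalue with $\Re\la>0$. If $\theta_k<\eta_0<\theta_{k+1}$ with $k\geq4$ even, then $\cA$ has a positive eigenvalue. If $\eta_0<\theta_4$ is close to $\theta_4$, then {\rm(S)} holds.
\end{proposition}

\begin{proposition}\label{p3}
Condition {\rm(S)} implies asymptotic stability.
\end{proposition}

\begin{proposition}\label{p4}
For the standing waves \eqref{standing},
$$
I=\frac{\sqrt{-a}}3\left[m\Big(\frac b{|a|}-1\Big)^2-18\Big(\frac b{|a|}+2\Big)\right].
$$
\end{proposition}

In view of Lemma \ref{l:weight}, Propositions \ref{p1}--\ref{p3} give Theorem \ref{t2} and the case $\eta_0>0$ of Theorem \ref{t1}. Section \ref{s:index} covers $-\frac94\le\eta_0<0$. The quadratic in Proposition \ref{p4} is negative at $b=0$, and its positive root is the number in Theorem \ref{t3}. So Theorem \ref{t3}, including the case of equality, also follows from Section \ref{s:index}. The rest of the paper proves the four propositions.

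\section{Proof of Proposition \ref{p1}}

Here $0<\beta<1$ and $0<\eps<1$. Let $f,\la,V_n,Y_n$ be as in Lemma \ref{l:rec}. By Lemma \ref{l:zero}, it is enough to show that $f=0$.

\subsection{A discrete virial identity}
Write $Y_n=(p_n,q_n)$ and $Z_n=nY_n$. The sequence $Z_n$ is bounded. Introduce
$$
\gamma_n=2-h_n,\qquad \omega_n=1-\frac{2}{n(n+1)},\qquad \kappa_n=\beta+\frac{12\eps}{n^2},\qquad S_n=n\diag(1,\kappa_n),
$$
and
$$
G(\gamma,\kappa)=\begin{pmatrix}\gamma&-\kappa\\-\kappa&\gamma\kappa\end{pmatrix}.
$$
For $\kappa>0$, the matrix $G(\gamma,\kappa)$ is positive definite if and only if $\gamma>\sqrt\kappa$.

\begin{lemma}\label{l:vir}
For $n\ge2$ and arbitrary $Y_n,Y_{n+1}\in\mathbf C^2$,
\begin{multline}\label{vir}
2\Re\dpr{\Gamma_n(Y_{n+1}-Y_n)}{S_nY_n+S_{n+1}Y_{n+1}}\\
=\omega_nG(\gamma_n,\kappa_{n+1})[Z_{n+1}]-\omega_nG(\gamma_n,\kappa_n)[Z_n]-D_n,
\end{multline}
where
$$
D_n=\frac{\omega_n}{2n+1}\Big(G(\gamma_n,\beta)[Z_n+Z_{n+1}]+12\eps\gamma_n|q_{n+1}-q_n|^2\Big).
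$$
\end{lemma}

\begin{proof}
For a sequence $v$, abbreviate $\Delta v=v_{n+1}-v_n$ and $\Sigma v=v_{n+1}+v_n$. The left side of \eqref{vir} is the real part of
$$
2\rho_n\dpr{G(\gamma_n,\beta)\Delta Y}{\Sigma Z}+24\eps\gamma_n\rho_n\,\Delta q\,\overline{\Sigma(q/n)}
-2\eps\rho_n\Big(\tau_n\Delta q\,\overline{\Sigma(np)}+12\Delta p\,\overline{\Sigma(q/n)}\Big).
$$
Since $(2n+1)\rho_n=n(n+1)\omega_n$, we have
\begin{gather*}
2\rho_n\Delta Y=\omega_n\Big(\Delta Z-\frac{\Sigma Z}{2n+1}\Big),\qquad
2\rho_n\Sigma(q/n)=\omega_n\Big(\Sigma q-\frac{\Delta q}{2n+1}\Big),\\
\rho_n\Re\Big(\tau_n\Delta q\,\overline{\Sigma(np)}+12\Delta p\,\overline{\Sigma(q/n)}\Big)=12\omega_n\Delta\Re(p\bar q).
\end{gather*}
Substituting these, the left side of \eqref{vir} becomes
$$
\omega_n\Big(G(\gamma_n,\beta)[Z_{n+1}]-G(\gamma_n,\beta)[Z_n]+12\eps\gamma_n\Delta|q|^2-24\eps\Delta\Re(p\bar q)\Big)-D_n .
$$
This is the right side, by the definition of $\kappa_n$.
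\end{proof}

By \eqref{rec}, the left side of \eqref{vir} equals $2\Re\dpr{\la V_n}{S_nY_n+S_{n+1}Y_{n+1}}$. We sum over $2\le n\le j$ and use $V_n+V_{n-1}=Y_n$, $V_1=0$ and $\omega_1=0$. This gives
\begin{equation}\label{sum}
2\Re\la\sum_{n=2}^jS_n[Y_n]+\sum_{n=2}^j(D_n+E_n)=\mathcal F_j,
\end{equation}
where
\begin{align*}
E_n&=\omega_nG(\gamma_n,\kappa_n)[Z_n]-\omega_{n-1}G(\gamma_{n-1},\kappa_n)[Z_n],\\
\mathcal F_j&=\omega_jG(\gamma_j,\kappa_{j+1})[Z_{j+1}]-2\Re\dpr{\Gamma_j(Y_{j+1}-Y_j)}{S_{j+1}Y_{j+1}} .
\end{align*}
From $\gamma_n=1-5\eps+6\eps\omega_n$ we compute
$$
E_n=\frac{4}{n(n^2-1)}\,G\Big(1+7\eps-\frac{24\eps}{n^2-1},\ \kappa_n\Big)[Z_n].
$$

\subsection{Positivity}
Let $n\ge3$. Then $\gamma_n\ge1>\sqrt\beta$, and
$$
1+7\eps-\frac{24\eps}{n^2-1}\ge1+4\eps>\sqrt{1+\eps/3}\ge\sqrt{\kappa_n}.
$$
Hence there is $c_0=c_0(\beta)>0$ such that, for $n\ge3$,
\begin{equation}\label{pos}
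D_n\ge\frac{c_0}n|Z_n+Z_{n+1}|^2,\qquad\text{and}\qquad E_n>0\ \text{ unless }\ Y_n=0 .
\end{equation}

For $n=2$ both forms are indefinite, and we use the fact that $V_3$ is a multiple of $(1,-1)$. Since $\la V_2=\Gamma_2V_3$ and $\la\neq0$, we have $V_2=\alpha(2,-1-\beta)$ for some $\alpha\in\mathbf C$. The entries of $(2,-1-\beta)$ have opposite signs, so
$$
E_2=\tfrac83G(\beta,\kappa_2)[V_2]\ge\tfrac{32}3\beta|\alpha|^2 .
$$
The two entries of $Z_2+Z_3=5V_2+3V_3$ add up to $5\eps\alpha$. Also,
$$
G(\beta,\beta)[(p,q)]\ge-2\beta\Re(p\bar q)\ge-\tfrac\beta2|p+q|^2 .
$$
Therefore $D_2\ge-\frac53\beta\eps^2|\alpha|^2$, and
\begin{equation}\label{pos2}
D_2+E_2\ge9\beta|\alpha|^2 .
\end{equation}

\subsection{The boundary term}
Let $G_\infty=G(2-\beta,\beta)=\diag(1,\beta)C_\infty$, which is positive definite. Since $Z_n$ is bounded and $\rho_n/n\to\frac12$,
\begin{align*}
\mathcal F_j&=G_\infty[Z_{j+1}]-\Re\dpr{G_\infty(Z_{j+1}-Z_j)}{Z_{j+1}}+o(1)\\
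&=\Re\dpr{G_\infty Z_j}{Z_{j+1}}+o(1)\ \le\ \tfrac14G_\infty[Z_j+Z_{j+1}]+o(1).
\end{align*}
In particular, $\mathcal F_j$ is bounded. By \eqref{sum}--\eqref{pos2}, $\sum n^{-1}|Z_n+Z_{n+1}|^2<\infty$. So $Z_j+Z_{j+1}\to0$ along a subsequence, and $\liminf\mathcal F_j\le0$.

The left side of \eqref{sum} is nonnegative and nondecreasing in $j$, so it vanishes for every $j$. Now \eqref{pos} and \eqref{pos2} give $Y_n=0$ for all $n\ge2$. Hence all $V_n$ vanish, and $f=0$ by \eqref{rec}. \qed

\section{Proof of Proposition \ref{p2}}

In this section $\beta>4$, and
$$
C(h)=\begin{pmatrix}h-2&h\\1&h-2\end{pmatrix}.
$$

\subsection{The amplitudes $\eta_0=\theta_k$}\label{s41}
Here $k\ge4$, $h_k=4$ and $\beta\le\frac{17}2$. Let $f,\la,V_n,Y_n$ be as in Lemma \ref{l:rec}, and put $\ell=(1,2)$. Since $C_kY=(\ell\cdot Y)(2,1)$, we have $V_k=\alpha(2,1)$ for some $\alpha\in\mathbf C$. We treat the indices below and above $k$ separately.

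\subsubsection{The indices $n\le k$}
We claim that
\begin{equation}\label{port}
\Re\big[(\ell\cdot Y_k)\overline{(\ell\cdot Y_{k+1})}\big]\ge0 .
\end{equation}
Pair the first equation in \eqref{rec} with $\rho_n^{-1}\si V_n$ and sum. The result is
\begin{equation}\label{energy}
\Re\dpr{\si V_k}{V_{k-1}}=\Re\la\sum_{n=2}^{k-1}\rho_n^{-1}(\si C_n)[f_n].
\end{equation}
Each term on the right is nonnegative. Indeed, $\si C(h)\ge0$ for $1\le h\le4$. For $n=2$, the vector $f_2=\rho_2V_3/\la$ is a multiple of $(1,-1)$, and $(\si C_2)[(1,-1)]=3+\beta$.

Put $\alpha'=\frac14\ell\cdot V_{k-1}$ and $\Lambda=\la/(4\rho_k)$. Then \eqref{energy} gives $\Re(\alpha\overline{\alpha'})\ge0$. We have $\ell\cdot Y_k=4(\alpha+\alpha')$, and \eqref{rec} with $n=k$ gives $\ell\cdot Y_{k+1}=4(\alpha+\alpha'+\Lambda\alpha)$. Since $\Re\Lambda\ge0$, the left side of \eqref{port} is at least
\begin{equation}\label{quad}
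16\big(|\alpha|^2+|\alpha'|^2-|\Lambda||\alpha||\alpha'|\big).
\end{equation}
This proves the claim if $|\Lambda|\le2$.

Otherwise, write $|\Lambda|=r+1/r$ with $0<r<1$. We use the norm $\|(p,q)\|^2=|p|^2+4|q|^2$, for which
$$
\|C(h)\|=\sqrt{(h-2)^2+(1-h/4)^2}+|1+h/4| .
$$
This convex function is at most $4$ on $[1,4]$ and at most $10$ on $[-\frac{13}2,1]$. Since $\rho_n$ increases and $10\rho_2=4\rho_4$, we get $\|\Gamma_n\|\le4\rho_k$ for $2\le n<k$. Thus $|\Lambda|\|V_n\|\le\|V_{n+1}\|+\|V_{n-1}\|$ for these $n$. Starting from $V_1=0$, induction gives $\|V_n\|\le r\|V_{n+1}\|$ for $n<k$. Consequently
$$
4|\alpha'|\le\sqrt2\,\|V_{k-1}\|\le\sqrt2\,r\|V_k\|=4r|\alpha| .
$$
The expression \eqref{quad} equals $16(r|\alpha|-|\alpha'|)(r^{-1}|\alpha|-|\alpha'|)$, so it is nonnegative. This proves \eqref{port}.

\subsubsection{The indices $n>k$}
For $n\geq k$, let $r_n=\sqrt{h_n}\ge2$ and $W_{n+1}=\diag(1/r_n,r_n)$. The matrix $W_{n+1}C_n$ is symmetric and nonnegative, and $C_n$ has norm $h_n-2+r_n$ in the inner product given by $W_{n+1}$. Also $(W_{k+1}C_k)[Y]=|\ell\cdot Y|^2$. By \eqref{rec},
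$$
\la Y_n+(\Gamma_n-\Gamma_{n-1})Y_n=\Gamma_nY_{n+1}-\Gamma_{n-1}Y_{n-1}.
$$
Pair this with $W_nY_n$, take real parts and sum over $n>k$. There is no contribution from infinity, since $Y_n=O(1/n)$. The boundary term $-\Re\dpr{W_{k+1}\Gamma_kY_k}{Y_{k+1}}$ is nonpositive by \eqref{port}. Hence
\begin{equation}\label{tail}
\sum_{n>k}\Re\dpr{W_n(\Gamma_n-\Gamma_{n-1})Y_n}{Y_n}\le\sum_{n>k}\Re\dpr{(W_n-W_{n+1})\Gamma_nY_{n+1}}{Y_n}.
\end{equation}

Let $t_n=W_n[Y_n]^{1/2}$. We have
$$
\Gamma_n-\Gamma_{n-1}=d_nN+(\rho_n-\rho_{n-1})C_{n-1},\qquad
d_n=\rho_n(h_n-h_{n-1})=\frac{24(\beta-1)(n+2)}{n(n+1)(2n+1)} .
$$
So the $n$th term on the left of \eqref{tail} is at least $a_nt_n^2$, where $a_n=d_n\big(1-\frac1{2r_{n-1}}\big)$. In the Euclidean operator norm,
$$
\big\|W_n^{-1/2}(W_n-W_{n+1})W_{n+1}^{-1/2}\big\|=\frac{r_n-r_{n-1}}{\sqrt{r_nr_{n-1}}}\le\frac{h_n-h_{n-1}}{2r_nr_{n-1}} .
$$
So the $n$th term on the right is at most $b_nt_nt_{n+1}$, where $b_n=d_n\frac{h_n-2+r_n}{2r_nr_{n-1}}$. Now
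$$
\frac{b_n^2}{a_na_{n+1}}=\frac{d_n}{d_{n+1}}\cdot\frac{h_n}{h_{n-1}}\cdot\Big(\frac{h_n-2+r_n}{2h_n}\Big)^2\cdot\frac1{\big(1-\frac1{2r_{n-1}}\big)\big(1-\frac1{2r_n}\big)} .
$$
For $n\ge6$, we have
$$
\frac{d_n}{d_{n+1}}=\frac{(n+2)^2(2n+3)}{n(n+3)(2n+1)}\le\frac{160}{117},\qquad
\frac{h_n}{h_{n-1}}\le\frac{1-\tau_n}{1-\tau_{n-1}}\le\frac{25}{21}.
$$
The last two factors are at most $(\frac9{16})^2$ and $\frac{16}9$, so the product is less than $0.92$. The index $n=5$ occurs only for $k=4$. Then $h_4=4$, $h_5=\frac{11}2$ and $d_5/d_6=\frac{637}{440}$, and the product is less than $0.96$.

It follows from \eqref{tail} that $\sum a_nt_n^2\le\sqrt{0.96}\,\sum a_nt_n^2$. Thus $Y_n=0$ for all $n>k$. By \eqref{rec}, $V_n=0$ for $n>k$, and then $V_k=Y_{k+1}-V_{k+1}=0$.

\subsubsection{Conclusion}
If $\Re\la>0$, every term in \eqref{energy} must now vanish. This forces $V_n=0$ for $n<k$, so $f=0$, and the first assertion of the proposition is proved.

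If $k=4$, we can allow $\Re\la=0$ as well. Indeed, \eqref{rec} with $n=4$ gives $\ell\cdot V_3=0$. Since $V_3$ is a multiple of $(1,-1)$, we get $V_3=0$, and then $V_2=0$. Therefore
\begin{equation}\label{k4}
\text{for $\eta_0=\theta_4$, the operator $\cA$ has no eigenvalue $\la\ne0$ with $\Re\la\ge0$.}
\end{equation}

\subsection{The intervals $\theta_k<\eta_0<\theta_{k+1}$}
For $\Re\la>-c_-$, set
$$
M(\la)=(\la-\cA_0)^{-1}\cK,\qquad \mathcal E(\la)={\det}_2(1-M(\la))=\prod_j(1-\nu_j)e^{\nu_j},
$$
where $\nu_j$ are the eigenvalues of the Hilbert--Schmidt operator $M(\la)$. The function $\mathcal E$ is analytic in $\la$ and jointly continuous in $(\la,\beta)$. Its zeros are the eigenvalues of $\cA$, and their orders are the algebraic multiplicities; this is the Weinstein--Aronszajn formula, see \cite{GLMZ}.

After conjugation by $e^y$, the operator $M(\la)$ is the product of the Fourier multiplier with symbol
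$$
-12|\eps|\,\frac{i\xi-1}{4-(i\xi-1)^2}\,\big(\la-(i\xi-1)C_\infty\big)^{-1}N
$$
and of multiplication by $s$. By dominated convergence, the symbol tends to zero in $L^2(d\xi)$ as $|\la|\to\infty$ with $\Re\la\ge0$, locally uniformly in $\beta$. Hence $\mathcal E(\la)\to1$ in the same sense. For real $\la$, the number $\mathcal E(\la)$ is real. If it is not zero, its sign is $(-1)^j$, where $j$ is the number of eigenvalues of $M(\la)$ in $(1,\infty)$, counted with multiplicity.

Let $k\ge3$ and $\theta_k<\eta_0<\theta_{k+1}$, that is, $h_k<4<h_{k+1}$. We claim that
\begin{equation}\label{sign}
\sgn\mathcal E(\la)=(-1)^{k+1}\qquad\text{for small }\la>0 .
\end{equation}
We have $M(0)=|\eps|C_\infty^{-1}N\cT$, and the matrix $|\eps|C_\infty^{-1}N$ has the distinct eigenvalues $1$ and $\mu=\frac{\beta-1}{\beta-4}$. By \eqref{coef}, the eigenvalues of $M(0)$, with multiplicity, are $\tau_n$ and $\mu\tau_n$ for $n\ge2$. Note that $\mu\tau_n-1=\frac{4-h_n}{\beta-4}$. So exactly $k$ of these eigenvalues exceed $1$, namely $\tau_2,\mu\tau_2,\dots,\mu\tau_k$. For small real $\la$ they can leave $(1,\infty)$ only in conjugate pairs.

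The eigenvalue $\tau_3=1$ is simple. It continues to an analytic eigenvalue $\nu(\la)$, real for real $\la$, with an analytic eigenvector $f(\la)$ such that $f(0)=\phi_0$. The eigenvalue equation reads
$$
\la f=\cA f-(1-\nu^{-1})\cK f,\qquad\text{whence}\qquad \la\zeta(f)=-(1-\nu^{-1})\zeta(\cK f).
$$
By \eqref{zeta}, $1-\nu^{-1}=O(\la^2)$. Therefore $\cA\,\p_\la f(0)=\phi_0$, so $\p_\la f(0)\in\phi_1+\spn\{\phi_0\}$, and
$$
1-\nu^{-1}=-\frac{\zeta(\phi_1)}{\zeta(\cK\phi_0)}\,\la^2+O(\la^3).
$$
By \eqref{zeta} again, $\nu(\la)>1$ for small $\la>0$. This proves \eqref{sign}.

If $k$ is even, $\mathcal E$ changes sign on $(0,\infty)$, so $\cA$ has a positive eigenvalue.

\subsection{Amplitudes just below $\theta_4$}
By \eqref{k4} and Lemma \ref{l:zero}, at $\eta_0=\theta_4$ the only zero of $\mathcal E$ in $\Re\la\ge0$ is a triple zero at the origin. Let $\eta_0<\theta_4$ be close to $\theta_4$. By Rouch\'e's theorem and the uniform behavior at infinity, $\mathcal E$ has three zeros in a small disc about the origin, and no other zeros in $\Re\la\ge0$.

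By Lemma \ref{l:zero}, exactly two of the three are at the origin. The third is simple and, by conjugation symmetry, real. It cannot be positive, because \eqref{sign} with $k=3$ shows that $\mathcal E$ is positive at both ends of $(0,\infty)$. Thus (S) holds. \qed

\section{Proof of Proposition \ref{p3}}\label{s5}

We return to the variable $x$. Let $K=(1-\p_x^2)^{-1}$ and $Q(U)=(\eta u,u^2/2)$, and let $Q(\cdot,\cdot)$ be the associated symmetric bilinear map. The system \eqref{abc} and its linearization $A_w=JL$ at $\Phi_w$ take the form
$$
U_t=-\p_x\big(\si U+KQ(U)\big),\qquad A_w=\p_x\big(w-\si-2KQ(\Phi_w,\cdot)\big).
$$
The operator $\p_xK$ maps $L^2$ to $H^1$ and $L^2_+$ to $H^1_+$. In particular, the equation is semilinear in $X$, and a solution continues as long as its norm stays bounded. The energy identities below are justified by approximation with smooth functions. From $\cP(\Phi_w)=B\eta_0^2\|s\|_{H^1}^2$ we find
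\begin{equation}\label{dP}
\frac{d}{dw}\cP(\Phi_w)=9\|s\|^2_{H^1}\frac{(1-\beta)(3+\beta)}{\beta(2+\beta)}\ne0 .
\end{equation}

Assume (S) at the speed $w_0$, and write $A=A_{w_0}$. Let $\Pi$ be the spectral projection in $L^2_+$ onto the generalized kernel, which is $\spn\{\Phi_{w_0}',\p_w\Phi_{w_0}\}$. A compact perturbation of a generator does not change the essential growth bound, so that of $e^{tA}$ is negative. Such a semigroup decays exponentially on the spectral complement of its finitely many eigenvalues with $\Re\la\geq0$; see \cite[Sections IV.2 and V.3]{EN}. Thus, for some $c_1>0$,
\begin{equation}\label{semi}
\|e^{tA}f\|_{0,+}\lesssim e^{-c_1t}\|f\|_{0,+}\qquad\text{whenever }\Pi f=0 .
\end{equation}

\subsection{The small solution}
Following \cite{Mi}, let $U_1$ be the solution of \eqref{abc} with data $U(0)-\Phi_{w_0}$. By conservation of $H$, it is global and $\|U_1(t)\|_X\lesssim\delta$. Write $U_1=(\eta_1,u_1)$ and $F_1=KQ(U_1)$. A direct computation gives $\p_t\mathfrak e+\p_x\mathfrak j=0$, where
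$$
2\mathfrak e=|U_1|^2+|\p_xU_1|^2+\eta_1u_1^2,\qquad
2\mathfrak j=\si[U_1+\si F_1]+\si[\p_xU_1]-\si[\p_xF_1].
$$
Let $\chi=1+\tanh(x/2)$ and $w_1=(1+w_0)/2$. The operators $K$ and $\p_xK$ are bounded on $L^2(\chi'dx)$, and $\|U_1\|_{L^\infty}\lesssim\delta$. Hence, for small $\delta$ and any $C^1$ function $\xi$ with $\dot\xi\ge w_1$, we have $\mathfrak e\geq0$ and
\begin{equation}\label{mono}
\frac d{dt}\int\chi(x-\xi)\mathfrak e=\int\chi'(x-\xi)(\mathfrak j-\dot\xi\mathfrak e)
\le-\frac{w_1-1}4\int\chi'(x-\xi)\big(|U_1|^2+|\p_xU_1|^2\big).
\end{equation}

\subsection{Modulation and weighted estimates}
The difference $W=U-U_1$ solves the linear equation
$$
W_t=-\si W_x-\p_xKQ(U+U_1,W),\qquad W(0)=\Phi_{w_0}.
$$
So, as long as $U$ exists, $W$ is continuous with values in $H^1_+$ and $C^1$ with values in $L^2_+$. By the implicit function theorem there are $C^1$ functions $w(t),\xi(t)$, with $w(0)=w_0$ and $\xi(0)=0$, such that
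$$
v(t)=W(t,\cdot+\xi(t))-\Phi_{w(t)}\qquad\text{satisfies}\qquad\Pi v=0,\quad v(0)=0 .
$$
This decomposition persists on any interval $[0,T]$ on which
\begin{equation}\label{boot}
|w-w_0|+\|v\|_{1,+}+\|v\|_X\le\delta_1,
\end{equation}
where $\delta_1$ is a small fixed number and $\delta\ll\delta_1$. We will show that the left side of \eqref{boot} is in fact $O(\delta)$, uniformly in $T$.

Put $v_1(t)=U_1(t,\cdot+\xi(t))$ and $\Theta(t)=\|\sech(x/2)v_1(t)\|_{L^2}$, so that $\Theta\lesssim\delta$. Then
\begin{gather}
v_t=Av+(\dot\xi-w_0)v_x+(\dot\xi-w)\Phi_w'-\dot w\,\p_w\Phi_w+F,\label{veq}\\
F=-\p_xK\big(2Q(\Phi_w-\Phi_{w_0},v)+2Q(\Phi_w,v_1)+Q(2v_1+v,v)\big).\notag
\end{gather}
We have $\|F\|_{1,+}\lesssim\delta_1\|v\|_{0,+}+\Theta$. Apply $\Pi$ to \eqref{veq}. The terms $v_t$ and $Av$ drop out, while $\Pi(\Phi_w'+v_x)$ and $\Pi\p_w\Phi_w$ are close to a fixed basis of the range of $\Pi$. Therefore
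\begin{equation}\label{mod}
|\dot\xi-w|+|\dot w|\lesssim\delta_1\|v\|_{1,+}+\Theta .
\end{equation}
In particular $|\dot\xi-w_0|\lesssim\delta_1$. So \eqref{mono} applies, and it gives $\int_0^T\Theta^2dt\lesssim\delta^2$.

Since $\Pi(v_t-Av)=0$, Duhamel's formula and \eqref{semi} yield
\begin{equation}\label{low}
\|v(t)\|_{0,+}\lesssim\int_0^te^{-c_1(t-t')}\big(\delta_1\|v(t')\|_{1,+}+\Theta(t')\big)\,dt' .
\end{equation}
To recover the derivative, observe that \eqref{veq} and \eqref{mod} imply
$$
\|v_t-(\dot\xi-\si)v_x\|_{1,+}\lesssim\|v\|_{0,+}+\delta_1\|v\|_{1,+}+\Theta .
$$
Conjugation by $e^{x/2}$ replaces $\p_x$ by $\p_x-\frac12$, and $\dot\xi-\si\ge w_1-1$. Hence
\begin{equation}\label{high}
\frac d{dt}\|v\|_{1,+}^2+\frac{w_1-1}2\|v\|_{1,+}^2\lesssim\|v\|_{0,+}^2+\Theta^2 .
\end{equation}
Apply Young's inequality to \eqref{low} and insert the result in the integral of \eqref{high}. For small $\delta_1$, we obtain
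\begin{equation}\label{wt}
\sup_{[0,T]}\|v\|_{1,+}^2+\int_0^T\big(\|v\|_{1,+}^2+\Theta^2\big)\,dt\lesssim\delta^2 .
\end{equation}

\subsection{The speed and the energy norm}
Let $r=v_1+v=U(t,\cdot+\xi)-\Phi_w$. Then $\|\sech(x/2)r\|_{L^2}\lesssim\Theta+\|v\|_{0,+}$, and
$$
r_t=A_wr+(\dot\xi-w)(\Phi_w+r)_x-\dot w\,\p_w\Phi_w-\p_xKQ(r).
$$
Set $\cM(t)=\cP(\Phi_w)+\dpr{\si\Phi_w}{r}_X$. Since $\dpr{\si\Phi_w}{A_wr}_X=\dpr{L\Phi_w'}{r}=0$, we find
$$
\dot\cM=\dot w\dpr{\si\p_w\Phi_w}{r}_X-(\dot\xi-w)\dpr{\si\Phi_w'}{r}_X+\dpr{\si\Phi_w'}{Q(r)}_{L^2}.
$$
By \eqref{mod} and \eqref{wt}, $\int_0^T|\dot\cM|\,dt\lesssim\delta^2$. It follows that $\cP(\Phi_w)-\cP(\Phi_{w_0})=O(\delta)$, and \eqref{dP} gives $|w-w_0|\lesssim\delta$.

Next, expand $H(\Phi_w+r)$ using $H'(\Phi_w)=w\cP'(\Phi_w)$. The terms which are quadratic in $r$ and contain $\Phi_w$ are $O(\delta^2)$ by \eqref{wt}. Thus
\begin{align*}
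H(U)-w_0\cM&=(H-w_0\cP)(\Phi_w)+(w-w_0)\dpr{\si\Phi_w}{r}_X+\tfrac12\|r\|_X^2+O(\delta^2+\|r\|_X^3)\\
&=(H-w_0\cP)(\Phi_{w_0})+\tfrac12\|r\|_X^2+O(\delta^2+\|r\|_X^3).
\end{align*}
The left side varies by $O(\delta^2)$ on $[0,T]$, and $\|r(0)\|_X=\delta$. Hence $\|r\|_X\lesssim\delta$, and so $\|v\|_X\lesssim\delta$. This improves \eqref{boot}. By continuity, the solution is global and all the estimates hold with $T=\infty$.

\subsection{Convergence}
The right side of \eqref{high} is integrable on $(0,\infty)$, so $\|v(t)\|_{1,+}\to0$. For any $R$, we have $\xi(t)\ge w_1t+R$ for large $t$. Applying \eqref{mono} along the line $w_1t+R$, we obtain
$$
\limsup_{t\to\infty}\int\chi(x-\xi(t))\,\mathfrak e(t,x)\,dx\le\int\chi(x-R)\,\mathfrak e(0,x)\,dx .
$$
The right side tends to zero as $R\to\infty$. Therefore $\int\chi\,(|v_1|^2+|\p_xv_1|^2)\to0$. Consequently $\Theta\to0$, and $r\to0$ in $H^1(-R,\infty)$ for every $R$.

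Finally, $\cM(t)$ converges and $\dpr{\si\Phi_w}{r}_X\to0$. By \eqref{dP}, $w(t)$ has a limit $w_+$, and $\dot\xi\to w_+$ by \eqref{mod}. All the requirements of Definition \ref{def} are met. \qed

\section{Proof of Proposition \ref{p4}}\label{s6}

By scaling, we may take $a=-1$. As in \cite[Section 4.2]{HSS}, we diagonalize
$$
L=1-\p_x^2+\vp\begin{pmatrix}0&B\\B&1\end{pmatrix},\qquad B=\pm\sqrt2,
$$
in the basis $(1,B)/\sqrt3$, $(B,-1)/\sqrt3$. With $f=\vp-b\vp''$, this gives
$$
3I=8\dpr{L_1^{-1}f}{f}+\dpr{L_2^{-1}f}{f},\qquad L_1=1-\p_x^2+2\vp,\quad L_2=1-\p_x^2-\vp .
$$

\subsection{The explicit terms}
Let $q=\vp-\vp''=-\vp^2$, so that $f=bq+(1-b)\vp$. We have
$$
L_1\vp=-q,\quad L_1\big(\vp+\tfrac x2\vp'\big)=-\vp,\quad L_2\vp=2q,\quad\dpr{\vp}{\vp}=6,\quad\dpr{q}{\vp}=\tfrac{36}5 .
$$
Therefore
\begin{align}
\dpr{L_1^{-1}f}{f}&=-\tfrac{36}5b^2-12b(1-b)-\tfrac92(1-b)^2=-\tfrac92-3b+\tfrac3{10}b^2,\label{kdv}\\
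\dpr{L_2^{-1}f}{f}&=\tfrac{18}5b^2+6b(1-b)+(1-b)^2\dpr{L_2^{-1}\vp}{\vp}.\notag
\end{align}
In \cite{HSS}, the coefficient of $b$ in \eqref{kdv} appears as $-\frac{12}5$; this is the slip mentioned in the introduction. The value $-3$ can be checked at $b=1$, where $L_1^{-1}f=-\vp$ and the result must be $-\frac{36}5$. Combining the two formulas,
$$
3I=(b-1)^2\dpr{L_2^{-1}\vp}{\vp}-18(b+2).
$$

\subsection{The remaining term}
We show that $\dpr{L_2^{-1}\vp}{\vp}=m$. In the variable $y=x/2$, the function $F=L_2^{-1}\vp$ solves $(4-\p_y^2+6s)F=-6s$. Pairing with $e_n$ and using \eqref{leg}, we get
$$
(n^2+n+6)F_n=-6\int_{-1}^1e_n\,dz .
$$
For $n\geq2$, two integrations by parts show that $\int_{-1}^1e_n\,dz$ is $4$ if $n$ is even and $0$ if $n$ is odd. Moreover,
$$
\int_{-1}^1e_n^2\,dz=\frac{2(n-1)n(n+1)(n+2)}{2n+1}.
$$
Parseval's identity in $L^2((-1,1),dz)$ now gives
$$
\dpr{L_2^{-1}\vp}{\vp}=-3\int_{-1}^1F\,dz=18\sum_{n\ge2}\frac{\big(\int_{-1}^1 e_n\,dz\big)^2}{(n^2+n+6)\int_{-1}^1 e_n^2\,dz},
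$$
which is the series \eqref{m}. \qed

\begin{thebibliography}{99}

\bibitem{Al} J. P. Albert, \emph{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations 17 (1992), 1--22.

\bibitem{BCDM} J. Bae, S. Cuccagna, D. Del Santo, M. Maeda, \emph{The asymptotic stability of the stable solitons of the generalized good Boussinesq equation}, arXiv:2610.25939.

\bibitem{BCS} J. L. Bona, M. Chen, J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media}, I: J. Nonlinear Sci. 12 (2002), 283--318; II: Nonlinearity 17 (2004), 925--952.

\bibitem{CQS} R. de A. Capistrano-Filho, J. R. Quintero, S.-M. Sun, \emph{Stability of solitary waves for generalized $abcd$-Boussinesq system: the Hamiltonian case}, arXiv:2306.17335.

\bibitem{Ch} M. Chen, \emph{Exact solutions of various Boussinesq systems}, Appl. Math. Lett. 11 (1998), 45--49.

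\bibitem{CCDLN} M. Chen, C. W. Curtis, B. Deconinck, C. W. Lee, N. Nguyen, \emph{Spectral stability of stationary solutions of a Boussinesq system describing long waves in dispersive media}, SIAM J. Appl. Dyn. Syst. 9 (2010), 999--1018.

\bibitem{CNS} M. Chen, N. V. Nguyen, S.-M. Sun, \emph{Solitary-wave solutions to Boussinesq systems with large surface tension}, Discrete Contin. Dyn. Syst. 26 (2010), 1153--1184.

\bibitem{CDM} S. Cuccagna, D. Del Santo, M. Maeda, \emph{The virial--Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation}, arXiv:2610.41549.

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{FP} G. Friesecke, R. L. Pego, \emph{Solitary waves on FPU lattices: II. Linear implies nonlinear stability}, Nonlinearity 15 (2002), 1343--1359.

\bibitem{GLMZ} F. Gesztesy, Y. Latushkin, M. Mitrea, M. Zinchenko, \emph{Nonselfadjoint operators, infinite determinants, and some applications}, Russ. J. Math. Phys. 12 (2005), 443--471.

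\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{HSS} S. Hakkaev, M. Stanislavova, A. Stefanov, \emph{Spectral stability for subsonic traveling pulses of the Boussinesq `abc' system}, arXiv:1209.3666; SIAM J. Appl. Dyn. Syst. 12 (2013), 878--898.

\bibitem{IK} M. E. H. Ismail, E. Koelink, \emph{The $J$-matrix method}, arXiv:0810.4558.

\bibitem{KS} T. Kapitula, A. Stefanov, \emph{A Hamiltonian--Krein (instability) index theory for solitary waves to KdV-like eigenvalue problems}, Stud. Appl. Math. 132 (2014), 183--211.

\bibitem{Ma} Y. Martel, \emph{Linear problems related to asymptotic stability of solitons of the generalized KdV equations}, SIAM J. Math. Anal. 38 (2006), 759--781.

\bibitem{MM} C. Maul\'en, C. Mu\~noz, \emph{On asymptotic stability of $abcd$ solitary waves: the Kaup--Broer--Kupershmidt case}, arXiv:2612.15381.

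\bibitem{Mi} T. Mizumachi, \emph{Asymptotic stability of lattice solitons in the energy space}, Comm. Math. Phys. 288 (2009), 125--144.

\bibitem{MPQ} T. Mizumachi, R. L. Pego, J. R. Quintero, \emph{Asymptotic stability of solitary waves in the Benney--Luke model of water waves}, Differential Integral Equations 26 (2013), 253--301.

\bibitem{PW1} R. L. Pego, M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994), 305--349.

\bibitem{PW2} R. L. Pego, M. I. Weinstein, \emph{Convective linear stability of solitary waves for Boussinesq equations}, Stud. Appl. Math. 99 (1997), 311--375.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
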